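\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb R)}
\newcommand{\SU}{\mathrm{SU}(2)}

\begin{document}

\title[Sub-Riemannian limits of the cross curvature flow]{Sub-Riemannian Limits of the Cross Curvature Flow on Locally Homogeneous Three-manifolds: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Cao and Saloff-Coste, completed by Cao, Guckenheimer and Saloff-Coste. It says that on a generic locally homogeneous $3$-manifold the positive cross curvature flow either acts by homotheties or, after rescaling, converges in finite time to a sub-Riemannian geometry of Heisenberg type. All the non-abelian unimodular groups are treated with one planar system. In the $\SL$ case, genericity follows from an elementary comparison of two orbits, with no blow-up and no stable manifold theory.
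\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric flows on homogeneous manifolds}
A geometric flow started at a homogeneous metric is an ordinary differential equation, and in dimension three one can hope to describe its solutions completely. Isenberg and Jackson \cite{IJ} did this for the Ricci flow. The cross curvature flow of Chow and Hamilton \cite{CH} comes in two versions, (+XCF) and ($-$XCF), each being the time reversal of the other. On locally homogeneous $3$-manifolds, the negative flow was studied by Cao, Ni and Saloff-Coste \cite{CNS}. Cao and Saloff-Coste \cite{CS} then discovered that the positive flow typically ends at a sub-Riemannian geometry.

The purpose of this paper is to give a short proof of their main result, \cite[Theorem 1.1]{CS}, including the $\SL$ case that was completed in \cite{CGS}. The nine model geometries in the statement are those of \cite{CS}; they are listed in Section \ref{sec-lh}.

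\begin{theorem}\label{th-main}
Let $(M,g_0)$ be a complete locally homogeneous $3$-manifold, not necessarily compact, modeled on one of the nine geometries. Denote by $g(t)$, $t\in[0,T_b)$, the maximal solution of {\em (+XCF)} starting at $g_0$, and by $d(t)$ its distance function.
\begin{itemize}
\item If the model is $\R^3$, $\mathbb H^3$, $\mathbb S^2\times\R$ or $\mathbb H^2\times\R$, then the cross curvature tensor of $g_0$ is $\lambda g_0$ for some $\lambda\ge0$. Moreover, $T_b=\infty$ and $g(t)=\sqrt{1+4\lambda t}\,g_0$.
\item Each of the five remaining models is a Lie group $G$, and there is an open dense set $\mathcal U$ of left-invariant metrics on $G$ with the following property. If $g_0$ lifts to a metric in $\mathcal U$, then $T_b<\infty$ and, as $t\to T_b$, the distances $(T_b-t)^{-3/28}d(t)$ converge to a sub-Riemannian distance on $M$, uniformly on compact subsets of $M\times M$. At every point, the tangent cone of the limit is the Heisenberg group with its standard sub-Riemannian metric.
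\end{itemize}
\end{theorem}

The proof in \cite{CS} goes through the five groups one at a time, with a separate blow-up analysis for each. For $\SL$ it leaves a third possible behavior, whose asymptotics are computed. In \cite{CGS}, this behavior is shown to be non-generic by combining those asymptotics with a weighted polar blow-up of a degenerate equilibrium and the study of the resulting saddles.

Here, two lemmas replace this analysis. Lemma \ref{lem-sink} treats the Heisenberg geometry as a sink of a planar system, and it gives the finiteness of $T_b$ and the blow-up rates for all five groups at once. Lemma \ref{lem-one} shows that two exceptional orbits on $\SL$ could not approach each other, although they would have the same limit. No result of \cite{CS} or \cite{CGS} is used.

Several ingredients come from earlier work. Our planar coordinates are those with which Glickenstein and Payne \cite{GP} unified the Ricci flow on these groups. On $\SL$, our planar system is the one in \cite{CGS}, and the three cases of Section \ref{sec-sl} are those of \cite[Section 6]{CS}. The comparison principle behind Lemma \ref{lem-one} is the classical uniqueness argument for a scalar equation with monotone right-hand side. What we add is the factorization \eqref{Phi}, which makes that principle applicable, and the common treatment of the singular time.

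\begin{remark}
As in \cite{CGS}, ``generic'' refers to an open dense set of left-invariant metrics on $G$. The homothety factor in the first alternative is written $e^{\lambda t}$ in \cite{CS}. This is exact when $\lambda=0$, but for hyperbolic metrics it requires a change of time. The restriction to the nine geometries, made in \cite[Section 1.6]{CS}, cannot be removed; see Remark \ref{rem-nonuni}.
\end{remark}

\subsection{The cross curvature tensor and its flow}
Let $e_1,e_2,e_3$ be an orthonormal basis that diagonalizes the Ricci tensor. Throughout, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$, and $k_i$ is the sectional curvature of $e_j\wedge e_l$. The cross curvature tensor $h$ is diagonal in this basis, with $h(e_i,e_i)=k_jk_l$. The positive cross curvature flow is
\begin{equation}\tag{+XCF}
\frac{\partial g}{\partial t}=2h,\qquad g(0)=g_0 .
\end{equation}
When $(M,g_0)$ is complete and locally homogeneous, its universal cover is homogeneous. The flow is then understood as an ODE on the finite-dimensional space of metrics on the cover that are invariant under all isometries of the lifted metric $g_0$. In particular, the deck transformations preserve every $g(t)$, and the solution descends to $M$.

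\subsection{Locally homogeneous $3$-manifolds}\label{sec-lh}
The nine models are $\R^3$, $\mathbb H^3$, $\mathbb S^2\times\R$, $\mathbb H^2\times\R$, and the five non-abelian simply connected unimodular Lie groups of dimension three, with arbitrary left-invariant metrics. We use the following facts about these groups from Milnor \cite[Section 4]{Mil}.

Fix an orientation and an inner product on the Lie algebra. The linear map $\Lambda$ defined by $[u,v]=\Lambda(u\times v)$ is self-adjoint. Hence there is an orthonormal basis with $[e_j,e_l]=\lambda_ie_i$, where the $\lambda_i$ are the eigenvalues of $\Lambda$. This basis diagonalizes the Ricci tensor, whose eigenvalues are $2\mu_j\mu_l$ with $\mu_i=\frac12(\lambda_j+\lambda_l-\lambda_i)$. Consequently,
\begin{equation}\label{curv}
k_i=\mu_i\mu_j+\mu_i\mu_l-\mu_j\mu_l .
\end{equation}

Rescaling the $e_i$ for the metric $g_0$ gives a \emph{Milnor frame}, that is, an orthogonal frame with $[f_j,f_l]=2\epsilon_if_i$ and $\epsilon_i\in\{-1,0,1\}$. Up to a permutation and a global change of sign, $(\epsilon_1,\epsilon_2,\epsilon_3)$ is one of the following:
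$$
\begin{array}{ll}
(+,+,+)&\SU,\\
(+,+,0)&\widetilde{E(2)},\\
(+,0,0)&\mbox{the Heisenberg group},\\
(+,+,-)&\widetilde{\SL},\\
(+,0,-)&E(1,1)=\mathrm{Sol}.
\end{array}
$$
For any metric of the form
$$g=A\,f^1\otimes f^1+B\,f^2\otimes f^2+C\,f^3\otimes f^3,$$
put $(x_1,x_2,x_3)=(\epsilon_1A,\epsilon_2B,\epsilon_3C)$. The normalized $f_i$ then form a basis as above, with $\lambda_i=2x_i/\sqrt{ABC}$. So the flow stays diagonal, and it reads
\begin{equation}\label{ABC}
\frac{dA}{dt}=2Ak_2k_3,\qquad \frac{dB}{dt}=2Bk_3k_1,\qquad \frac{dC}{dt}=2Ck_1k_2 .
\end{equation}
By permuting the $f_i$ and changing their signs, we may permute the $x_i$ and reverse all their signs simultaneously.

\subsection{Sub-Riemannian limits}\label{sec-sr}
Let $H$ be a plane field on a connected $3$-manifold $M$ with $H+[H,H]=TM$ at every point, and let $q$ be a smooth inner product on $H$. The sub-Riemannian distance $d_H$ is the infimum of the $q$-lengths of curves tangent to $H$. We use two classical results.
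\begin{itemize}
\item (Chow's theorem, \cite[Ch.~2]{Mont}.) The distance $d_H$ is finite and induces the topology of $M$.
\item (Mitchell's theorem, \cite{Mit}; see also \cite{Bel}.) For each $m\in M$, the pointed spaces $(M,s\,d_H,m)$ converge in the Gromov--Hausdorff sense, as $s\to\infty$, to the nilpotent approximation of $(H,q)$ at $m$. In the present case this is the Heisenberg group with its standard sub-Riemannian metric, for which two generators of the Lie algebra are orthonormal.
\end{itemize}
The next lemma is standard; see \cite{ALN} for much more general statements. We include the proof for completeness.

\begin{lemma}\label{lem-sr}
Let $g_0$ be a complete metric on $M$ such that $q\ge c\,g_0|_H$ for some $c>0$, and let $V$ be the $g_0$-orthogonal complement of $H$. As $L\to\infty$, the distance $d_L$ of the metric $g_L=q\oplus L\,g_0|_V$ converges to $d_H$, uniformly on compact sets.
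\end{lemma}

\begin{proof}
The distances $d_L$, $L\ge1$, are complete, nondecreasing in $L$, and at most $d_H$. Fix $p,p'\in M$ and let $\ell=\lim d_L(p,p')$. A minimizing $g_n$-geodesic $\gamma_n:[0,1]\to M$ from $p$ to $p'$ is $\ell$-Lipschitz for $d_L$ whenever $n\ge L$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a curve $\gamma$ that is $\ell$-Lipschitz for every $d_L$. Thus, almost everywhere, $g_L(\gamma',\gamma')\le\ell^2$ for all integers $L\ge1$. It follows that $\gamma$ is tangent to $H$ and that $d_H(p,p')\le\ell$. So $d_L$ increases pointwise to the continuous function $d_H$, and Dini's theorem applies.
\end{proof}

\section{The cross curvature flow near the Heisenberg geometry}

Let $G$ be any of the five groups. Take a Milnor frame for $g_0$ with $\epsilon_1\ne0$, and set
$$y=x_2/x_1,\qquad z=x_3/x_1 .$$
By \eqref{curv}, the sectional curvatures are $k_i=\frac{A}{BC}K_i$, where
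\begin{align*}
K_1&=(1-y-z)^2-4(1-y)(1-z),\\
K_2&=(1-y-z)^2+4y(1-y),\\
K_3&=(1-y-z)^2+4z(1-z).
\end{align*}
Introduce a new time $\tau$, with $\tau=0$ at $t=0$, and denote $d/d\tau$ by a dot. We choose it so that \eqref{ABC} becomes
\begin{equation}\label{tau}
\frac{\dot A}{A}=\frac{K_2K_3}{4},\quad
\frac{\dot B}{B}=\frac{K_3K_1}{4},\quad
\frac{\dot C}{C}=\frac{K_1K_2}{4},\quad
\dot t=\frac18\Big(\frac{BC}{A}\Big)^2 .
\end{equation}
Since $K_2-K_1=4(1-y)(1+y-z)$ and $K_3-K_1=4(1-z)(1+z-y)$, we obtain the planar system
\begin{equation}\label{planar}
\left\{
\begin{aligned}
\dot y&=-yP,&\qquad P&=(1-y)(1+y-z)K_3,\\
\dot z&=-zQ,&\qquad Q&=(1-z)(1+z-y)K_2 .
\end{aligned}\right.
\end{equation}
Conversely, from the solution of \eqref{planar} through the initial point $(y_0,z_0)$ we recover $A,B,C$ and $t$ by integrating \eqref{tau}. Therefore the flow $g(t)$ runs through the whole forward orbit of $(y_0,z_0)$. The origin corresponds to the Heisenberg group.

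\begin{lemma}\label{lem-sink}
Assume that $P$ and $Q$ are positive on the closed, possibly degenerate, rectangle with sides parallel to the axes and opposite corners $(0,0)$ and $(y_0,z_0)$. Then $T_b<\infty$. As $t\to T_b$, we have $(y,z)\to(0,0)$ and
\begin{equation}\label{rates}
A\sim\eta_1(T_b-t)^{-\frac1{14}},\quad
B\sim\eta_2(T_b-t)^{\frac3{14}},\quad
C\sim\eta_3(T_b-t)^{\frac3{14}}
\end{equation}
with $\eta_1,\eta_2,\eta_3\in(0,\infty)$.
\end{lemma}

\begin{proof}
On the rectangle, $P,Q\ge c$ for some $c>0$. By \eqref{planar}, $y$ and $z$ keep their signs and their absolute values do not increase. So the orbit stays in the rectangle, exists for all $\tau\ge0$, and satisfies $|y|+|z|=O(e^{-c\tau})$. Hence
$$(K_1,K_2,K_3)=(-3,1,1)+O(e^{-c\tau}).$$
The error term is integrable, so \eqref{tau} shows that
$$e^{-\tau/4}A,\qquad e^{3\tau/4}B,\qquad e^{3\tau/4}C$$
have finite positive limits. Then $\dot t\sim\kappa e^{-7\tau/2}$ for some $\kappa>0$. Thus $t$ has a finite limit, which is $T_b$ because $A\to\infty$. Finally, $T_b-t\sim\frac27\kappa e^{-7\tau/2}$, and this gives \eqref{rates}.
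\end{proof}

As $P(0,0)=Q(0,0)=1$, we can fix $\delta\in(0,1)$ such that $P,Q>0$ for $|y|,|z|\le\delta$. Define $\mathcal U$ to be the set of left-invariant metrics $g_0$ such that, at some time $t\in[0,T_b)$ and for some $i$,
\begin{equation}\label{defU}
|\lambda_j|<\delta|\lambda_i|\quad\mbox{and}\quad|\lambda_l|<\delta|\lambda_i| .
\end{equation}
The $\lambda_i$ may be replaced here by the $x_i$, to which they are proportional. In particular, $g_0\in\mathcal U$ whenever the hypothesis of Lemma \ref{lem-sink} holds at some time.

\begin{theorem}\label{th-U}
The set $\mathcal U$ is open. If $g_0\in\mathcal U$, then $T_b<\infty$, and $g_0$ has a Milnor frame with $\epsilon_1\ne0$ in which \eqref{rates} holds.
\end{theorem}

\begin{proof}
The eigenvalues of $\Lambda$ depend continuously on the metric, and $g(t)$ depends continuously on $g_0$. So $\mathcal U$ is open. For the second statement, relabel the frame so that $i=1$ in \eqref{defU}, and apply Lemma \ref{lem-sink} starting from the time at which \eqref{defU} holds.
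\end{proof}

In the next two sections we show that $\mathcal U$ is dense. There, the frame is chosen so that the signs are as in the table of Section \ref{sec-lh} and $x_1\ge x_2\ge x_3$ at $t=0$. Thus $0\le y_0\le1$ and $z_0\le y_0$.

\section{The cross curvature flow on $\SU$, $E(2)$ and the Heisenberg group}

These are the three groups for which $z_0\ge0$.

\begin{theorem}\label{th-pos}
If $0\le z_0\le y_0<1$, then $g_0\in\mathcal U$. Consequently, $\mathcal U$ is dense for each of these groups.
\end{theorem}

\begin{proof}
Every factor of $P$ and $Q$ is positive on $[0,1)^2$, so Lemma \ref{lem-sink} applies. If $y_0=1$, an arbitrarily small increase of $A_0$ makes $y_0<1$.
\end{proof}

\section{The cross curvature flow on $\SL$ and $E(1,1)$}\label{sec-sl}

Now $z<0$, and we write $a=-z=C/A$. We have $y=0$ on $E(1,1)$ and $y=B/A>0$ on $\SL$. (For $\SL$, our $A,B,C$ are the $B,C,A$ of \cite{CS,CGS}.)

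\begin{theorem}\label{th-neg}
On $E(1,1)$, we have $g_0\in\mathcal U$ whenever $A_0\ne C_0$. On $\SL$, for given $A_0$ and $C_0$, there is at most one $B_0\in(0,A_0]$ such that $g_0\notin\mathcal U$. Consequently, $\mathcal U$ is dense for both groups.
\end{theorem}

The system \eqref{planar} now reads
\begin{equation}\label{ya}
\left\{
\begin{aligned}
\dot y&=-y(1-y)(1+y+a)K_3,\\
\dot a&=-a(1+a)(1-y-a)K_2,
\end{aligned}\right.
\end{equation}
where
$$K_2=(1-y+a)^2+4y(1-y),\qquad K_3=(1-y+a)^2-4a(1+a).$$
The half-strip $\{0\le y\le1,\ a>0\}$ is invariant, and $K_2>0$ on it. We record three facts about this half-strip.
\begin{enumerate}
\item[(i)] $K_3$ is decreasing in $y$ and in $a$. Indeed, $\partial_yK_3=-2(1-y+a)$ and $\partial_aK_3=-2-2y-6a$.
\item[(ii)] If $y+a\ge1$, then $K_3\le(2a)^2-4a(1+a)<0$.
\item[(iii)] The only equilibrium with $a>0$ is $(y,a)=(0,1)$. Indeed, $\dot a=0$ forces $y+a=1$, so that $y<1$ and $K_3<0$. Then $\dot y=0$ forces $y=0$.
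\end{enumerate}
This equilibrium is the case $A_0=C_0$ on $E(1,1)$. Every other orbit falls into one of three cases.

\medskip
{\bf Case 1: $K_3>0$ at some time.}
By (ii), $y+a<1$ at that time. By (i), both inequalities hold on the whole rectangle spanned by the origin and the point $(y,a)$. Hence $P,Q>0$ on the corresponding rectangle in the $(y,z)$-plane, and $g_0\in\mathcal U$ by Lemma \ref{lem-sink}.

\medskip
{\bf Case 2: $y+a\ge1$ at some time.}
In this region, (ii) gives $\dot y\ge0$ and $\dot a\ge0$, and by (iii) they do not both vanish. So $y+a>1$ at all later times, and $y$ and $a$ are nondecreasing. If $a$ were bounded, the orbit would converge to an equilibrium with $y+a>1$, contrary to (iii). Hence $a$ is unbounded. Since $|x_3|=a|x_1|\ge a|x_2|$, condition \eqref{defU} eventually holds with $i=3$, and $g_0\in\mathcal U$.

\medskip
{\bf Case 3: $K_3\le0$ and $y+a<1$ at all times.}
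Here $\dot y\ge0$ and $\dot a<0$. The orbit is bounded, so it converges to an equilibrium $(y_\infty,a_\infty)$ with $a_\infty<1$. By (iii), $a_\infty=0$. In the limit, the inequality $K_3\le0$ becomes $(1-y_\infty)^2\le0$. Therefore
\begin{equation}\label{limit}
a\mbox{ decreases strictly to }0\quad\mbox{and}\quad y\to1 .
\end{equation}
In particular $y_0>0$, so this case does not occur on $E(1,1)$.

\begin{lemma}\label{lem-one}
For each $a_0>0$, there is at most one $y_0$ such that the orbit of $(y_0,a_0)$ is in Case 3.
\end{lemma}

\begin{proof}
By \eqref{limit}, such an orbit is a graph $y=y(a)$ over $(0,a_0]$. By \eqref{ya}, it solves
\begin{equation}\label{Phi}
-\frac{dy}{da}=\frac{1+y+a}{a(1+a)}\cdot\frac{1-y}{1-y-a}\cdot\frac{y}{K_2}\cdot(-K_3).
\end{equation}
All four factors are nonnegative along the orbit. For fixed $a$, each of them is an increasing function of $y\in(0,1-a)$. This is clear for the first two, and it is (i) for the last. For the third, note that
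$$\frac{K_2}{y}=\frac{(1-y+a)^2}{y}+4(1-y)$$
is positive and decreasing.

Suppose that $y_1(a)$ and $y_2(a)$ are two such graphs, with $y_1(a_0)<y_2(a_0)$. By uniqueness for \eqref{Phi}, we have $y_1<y_2$ on $(0,a_0]$. The right-hand side of \eqref{Phi} is then at least as large on $y_2$ as on $y_1$. Hence $y_2-y_1$ does not decrease as $a$ decreases to $0$. This is impossible, since $y_1$ and $y_2$ both tend to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-neg}]
A metric outside $\mathcal U$ is either the equilibrium in (iii) or belongs to Case 3. This gives the statement for $E(1,1)$. On $\SL$, fixing $A_0$ and $C_0$ fixes $a_0$, and Lemma \ref{lem-one} leaves at most one value of $y_0=B_0/A_0$. In both situations, an arbitrarily small change of one coefficient moves the metric into $\mathcal U$.
\end{proof}

\begin{remark}
For each $a_0\in(0,1)$, Case 3 does occur. Indeed, Cases 1 and 2 define disjoint, relatively open sets of values $y_0\in[0,1]$, containing $0$ and $1$ respectively, so they cannot cover $[0,1]$. By Lemma \ref{lem-one}, the points in Case 3 therefore form a single orbit. This recovers the separatrix of \cite{CGS}.
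\end{remark}

\section{Convergence of the metric spaces}

\begin{proof}[Proof of Theorem \ref{th-main}]
On $\R^3$, $\mathbb S^2\times\R$ and $\mathbb H^2\times\R$, at least two of the $k_i$ vanish, so $h=0$. For a metric of constant curvature $k$, we have $h=k^2g_0$. Thus $h(g_0)=\lambda g_0$ with $\lambda\ge0$ in all four cases. Since $h(sg_0)=s^{-1}h(g_0)$ for $s>0$, the solution is $\sqrt{1+4\lambda t}\,g_0$.

Now let $G$ be one of the five groups. The set $\mathcal U$ is open by Theorem \ref{th-U} and dense by Theorems \ref{th-pos} and \ref{th-neg}. Suppose that $g_0$ lifts to a metric in $\mathcal U$. Then $T_b<\infty$. In the frame given by Theorem \ref{th-U}, the coefficients of
$$\bar g(t)=(T_b-t)^{-3/14}g(t)$$
satisfy $\bar A\to\infty$, $\bar B\to\eta_2$ and $\bar C\to\eta_3$. Put
$$H=\mathrm{span}(f_2,f_3),\qquad q=\eta_2\,f^2\otimes f^2+\eta_3\,f^3\otimes f^3 .$$
Because $[f_2,f_3]=\pm2f_1$, we have $H+[H,H]=TG$. The deck transformations preserve each $\bar g(t)$. Hence they preserve the limit
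$$\eta_2^{-1}f_2\otimes f_2+\eta_3^{-1}f_3\otimes f_3$$
of the dual metrics, and so $(H,q)$ descends to $M$.

Take $g_L$ as in Lemma \ref{lem-sr}, and let $L(t)=\bar A(t)/A_0$, which tends to infinity. For each $\varepsilon>0$ and all $t$ close enough to $T_b$,
$$(1-\varepsilon)\,g_{L(t)}\le\bar g(t)\le(1+\varepsilon)\,g_{L(t)}\quad\mbox{on all of }M .$$
By Lemma \ref{lem-sr}, the distance $(T_b-t)^{-3/28}d(t)$ of $\bar g(t)$ converges to $d_H$, uniformly on compact sets. Mitchell's theorem identifies the tangent cones of $(M,d_H)$ with the standard Heisenberg group.
\end{proof}

\begin{remark}\label{rem-nonuni}
The dichotomy of Theorem \ref{th-main} does not extend to non-unimodular groups, which have no compact quotients by discrete subgroups. Write such a metric Lie algebra as $\R e_1\ltimes\R^2$, with $e_1$ a unit normal to the abelian ideal $\R^2$, and
$$D=\mathrm{ad}_{e_1}|_{\R^2}=\nu(I+S+\omega J).$$
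Here $\nu>0$, $S$ is symmetric with eigenvalues $\pm\sigma$, and $J$ is the rotation by a right angle. Put $N=\nu^2\big((1+\sigma^2)I+2S+2\omega SJ\big)$. The principal sectional curvatures are $-\nu^2(1-\sigma^2)$ and the eigenvalues of $-N$; compare \cite[Section 6]{Mil}. So $h$ acts as $\det N$ on $e_1$ and as $\nu^2(1-\sigma^2)N$ on $\R^2$. In an evolving orthonormal frame, (+XCF) becomes $D'=\nu^2(1-\sigma^2)[N,D]-(\det N)D$, which gives
\begin{gather*}
\nu'=-\nu^5\big((1-\sigma^2)^2-4\sigma^2\omega^2\big),\\
\sigma'=-4\nu^4(1-\sigma^2)\omega^2\sigma,\qquad
\omega'=-4\nu^4(1-\sigma^2)\sigma^2\omega .
\end{gather*}
On the open set where $\sigma>0$ and $2\sigma|\omega|<1-\sigma^2$, the quantities $\nu$, $\sigma$ and $|\omega|$ are nonincreasing. The curvature therefore stays bounded, and $T_b=\infty$. Yet the principal sectional curvatures are negative and not all equal, so $h$ is not a multiple of the metric.
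\end{remark}

\end{document}
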